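\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\title{Dissolving consensus in biased compromise models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the long-time fate of a population of finite mass in bounded confidence models with self-incitement bias. For every positive bias and every initial distribution, all parties dissolve, and the population drifts and spreads on the scale $\sqrt t$. This holds for a general class of finite-range interactions, with discrete or continuous opinions, even when uniform distributions are unstable. For the lattice model of Cannon, Bondurant, Whyte, and Scheel, we also find the exponentially small rate of mass loss at weak bias, prove convergence to a Burgers N-wave at and above the critical bias, and show that unbiased parties are unstable in $\ell^\infty$. The main tool is a one-sided Harnack inequality that does not require a comparison principle.
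\end{abstract}

\section{Introduction}

In bounded confidence models \cite{DNAW,HK}, agents move their opinions toward each other when these are already close. The typical outcome is a collection of isolated clusters, or parties \cite{BKR,BS}. For the mean-field equation, convergence to such a state is proved in \cite{GGL}. Asymmetric confidence \cite{HK} or media influence \cite{ZP} can set parties in motion. Cannon, Bondurant, Whyte, and Scheel \cite{CBWS} proposed a mechanism internal to the party, self-incitement, and studied
\begin{equation}\label{e:lat}
\dot P_n=2P_{n+1}P_{n-1}-P_n(P_{n+2}+P_{n-2})+\beta(P_{n+1}^2-P_n^2),\qquad P_n\ge0,\quad n\in\Z .
\end{equation}
They computed the drift speed of a party for small $\beta$, showed that constant states are linearly unstable exactly for $\beta<2$, and constructed traveling parties on a positive constant background for $\beta$ slightly below $2$. Numerically, these waves continue to all $0<\beta<2$.

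A constant background carries infinite mass. Without it, \cite{CBWS} leaves open whether a drifting party survives, and how fast it loses mass. The same paper conjectures nonlinear stability of constant states for $\beta>2$. It also notes that stability of a party in $\ell^\infty$ is unknown even for $\beta=0$. We answer these questions as follows.
\begin{enumerate}
\item[(i)] For every $\beta>0$ and all data of finite mass, no party survives. The largest cluster decays algebraically, and the drift of the mean opinion and the width of the distribution are of exact order $\sqrt t$. The same holds for all finite-range models with self-incitement in the class of \S\ref{s:set} (Theorem \ref{t:main}).
\item[(ii)] For small $\beta$, a party of unit mass persists for an exponentially long time and leaves behind the mass $\exp(-(\pi/2+o(1))/\beta)$ per site (Theorem \ref{t:small}).
\item[(iii)] For $\beta\ge2$, every solution of finite mass converges to an explicit N-wave, and constant states attract all $\ell^2$ perturbations (Theorem \ref{t:large}).
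\item[(iv)] For $\beta=0$, arbitrarily small $\ell^\infty$ perturbations of a party can produce unbounded solutions, although the party is stable locally in $n$ (Theorem \ref{t:zero}).
\end{enumerate}

The main result is (i). The bias term alone is an upwind discretization of Burgers' equation \cite{BK}, for which convergence to an N-wave is proved in \cite{HNV} by methods for monotone schemes. Compromise destroys the comparison principle for every $\beta$. For $\beta<2$ it also makes the effective viscosity negative, so new parties can keep forming as the distribution spreads. A similar instability is the obstacle found in \cite{HNV} for coagulation equations.

Our new ingredient is a Harnack inequality: the mass just ahead of a point is bounded by a multiple of the mass just behind it, up to an error $C/t$. It takes the place of Oleinik's estimate and traps the cumulative distribution between two Hopf--Lax formulas. We then use improvement of oscillation, following the regularity theory for Hamilton--Jacobi equations with rough coefficients \cite{Ca,CS}. Part (iii) rests on an exact Lyapunov function. That a single entropy suffices, and that it yields an $L^4$ bound when weighted by cumulative mass, are ideas known for Burgers' equation \cite{DOW,GJO}.

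\paragraph{Outline.} We introduce the class of models in \S\ref{s:set} and prove (i) in \S\ref{s:main}. Small and large bias are treated in \S\ref{s:small} and \S\ref{s:large}, and the unbiased model in \S\ref{s:zero}. Remaining questions are collected in \S\ref{s:disc}.

\section{Compromise models with bias: setting and drift}\label{s:set}

Let opinions lie in a Borel set $\mathcal X\subset\R$. An agent at $x$ who meets an agent at $y$ jumps to $x+z\in\mathcal X$ at the rate given by a nonnegative Borel kernel $K(x,y,dz)$. The opinion distribution $\mu_t$ solves
\begin{equation}\label{e:gen}
\frac{d}{dt}\int f\,d\mu_t=\Q_f(\mu_t),\qquad 
\Q_f(\nu):=\iiint [f(x+z)-f(x)]\,K(x,y,dz)\,\nu(dx)\nu(dy),
\end{equation}
for bounded Borel $f$. Write $b(x,y)=-\int z\,K(x,y,dz)$ for the mean drift to the left. We assume that there are constants $R\ge r>0$ and $k_0,\beta>0$ with the following properties.
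\begin{itemize}
\item[(H1)] $K(x,y,\cdot)$ vanishes for $|x-y|>R$, is supported in $[-R,R]$, and has mass at most $k_0$.
\item[(H2)] $b(x,y)+b(y,x)\ge 2\beta\,\mathbf 1_{|x-y|\le r}$ for all $x,y\in\mathcal X$.
\end{itemize}
Equation \eqref{e:lat} is the case $\mathcal X=\Z$, $K(n,n\pm2,\cdot)=\delta_{\pm1}$, $K(n,n,\cdot)=\beta\delta_{-1}$, $r=1/2$. The Deffuant model on $\R$ with self-incitement is another example, with
\[
K(x,y,\cdot)=\mathbf 1_{|x-y|\le R}\,\delta_{(y-x)/2}+\beta\mathbf 1_{|x-y|\le r}\,\delta_{-1},\qquad R\ge1 .
\]

Equation \eqref{e:gen} is a quadratic ODE in the Banach space of finite measures. It preserves positivity and mass, so solutions are global and $C^1$ in time. Since $M\mu_{Mt}$ is again a solution, we normalize the mass to one. We put
\[
m_j(t)=\mu_t([j,j+1)),\qquad j\in\Z,
\]
so that $m_j=P_j$ for \eqref{e:lat}. In the proofs of \S\S\ref{s:set}--\ref{s:main} we rescale opinions so that $R=1$, and $c,C>0$ depend only on $R,r,k_0,\beta$.

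The first lemma says that, against slowly varying weights, the drift dominates all other effects.

\begin{Lemma}\label{l:coer}
There is $\gamma\in(0,\frac12]$ with the following property. Suppose that $\phi=f'>0$, that $\log\phi$ is $\gamma$-Lipschitz, and that $\nu$ is a finite nonnegative measure on $\mathcal X$ with $\int\phi\,d\nu<\infty$. Then
\[
c\sum_j\phi(j)\,\nu([j,j+1))^2\le-\Q_f(\nu)\le C\sum_j\phi(j)\,\nu([j,j+1))^2 .
\]
\end{Lemma}
\begin{proof}
Let $S$ be the sum in the statement, and let $S_\rho=\iint_{|x-y|\le\rho}\phi(x)\,\nu(dx)\nu(dy)$. The inequality $2ab\le a^2+b^2$ gives $S_1\le CS$. Splitting each unit interval into $\lceil1/r\rceil$ pieces and using Cauchy--Schwarz gives $S\le CS_r$. Both bounds are uniform in $\gamma$.

For $|z|\le1$ and $|x-y|\le1$ we have $f(x+z)-f(x)=z\phi(x)+O(\gamma\phi(x))$ and $\phi(y)=\phi(x)+O(\gamma\phi(x))$. Symmetrizing in $x$ and $y$, we find
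\[
-\Q_f(\nu)=\frac12\iint[b(x,y)+b(y,x)]\,\phi(x)\,\nu(dx)\nu(dy)+O(\gamma S_1).
\]
This lies between $\beta S_r-C\gamma S_1$ and $CS_1$. Now choose $\gamma$ small.
\end{proof}

\section{Arbitrary bias: dissolution of parties}\label{s:main}

\subsection{Statement of main result}

\begin{Theorem}\label{t:main}
Assume (H1)--(H2). There are $\alpha,c,C>0$, depending only on $R,r,k_0,\beta$, such that every solution of \eqref{e:gen} of mass one has the following properties.
\begin{enumerate}
\item[(a)] For all $t>0$, $\ \sup_j m_j(t)\le Ct^{-\alpha}$.
\item[(b)] For all $y>0$,
\[
\min\{cy^2,1\}\le\liminf_{t\to\infty}\mu_t([-y\sqrt t,\infty))\le\limsup_{t\to\infty}\mu_t([-y\sqrt t,\infty))\le Cy^2 .
\]
\item[(c)] We have
\[
\int_0^t\sum_jm_j(s)^2\,ds\le C\sqrt t\quad\text{for all }t>0,\qquad \liminf_{t\to\infty}\sqrt t\sum_jm_j(t)^2\ge c .
\]
If $\mu_0$ has a finite first moment, then for all large $t$ the mean opinion has decreased by an amount between $c\sqrt t$ and $C\sqrt t$.
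\end{enumerate}
\end{Theorem}

In particular, \eqref{e:lat} has no traveling party of finite mass for any $\beta>0$. The proof has three steps: the Harnack inequality, the Hopf--Lax bounds, and an iteration over scales.

\subsection{A one-sided Harnack inequality}

Let $\lambda=\gamma/2$. Since the drift is to the left, the mass ahead of and behind a point $x$ are measured by
\[
G_x(t)=\int_{y<x}e^{-\lambda(x-y)}\mu_t(dy),\qquad B_x(t)=\int_{y\ge x}e^{-\lambda(y-x)}\mu_t(dy).
\]

\begin{Lemma}\label{l:GB}
There are $c_0,C_0>0$ such that, for every $x\in\R$,
\[
\dot G_x\le-c_0G_x^2+C_0B_x(G_x+B_x),\qquad \dot B_x\ge-C_0B_x(G_x+B_x),\qquad \dot B_{x+1}\ge-C_0B_{x+1}B_x .
\]
\end{Lemma}
\begin{proof}
The hypotheses are invariant under translation, so let $x=0$.

For $G_0$, consider first encounters in which both agents lie in $(-\infty,0)$. Their contribution to $\dot G_0$ is at most $\Q_f(\mu_t|_{(-\infty,0)})$ with $f(y)=e^{\lambda y}$, because jumps out of $(-\infty,0)$ only reduce $G_0$ further. By Lemma \ref{l:coer} and Cauchy--Schwarz, this is at most $-c\sum_{j<0}e^{\lambda j}m_j^2\le-cG_0^2$. In every other encounter that changes $G_0$, both agents lie in $[-1,2)$ and one lies in $[0,2)$. These contribute at most $CB_0(G_0+B_0)$.

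For $B_0$, encounters within $[1,\infty)$ contribute a nonnegative amount, by Lemma \ref{l:coer} with $f(y)=-e^{-\lambda y}$. So do all jumps that start in $(-\infty,0)$. In the remaining encounters, the jumping agent lies in $[0,2)$ and the partner in $[-1,3)$. Hence
\[
\dot B_0\ge-CB_0\,\mu_t([-1,3)).
\]
This gives the second inequality. Applied at the point $1$, it gives the third, since $\mu_t([0,4))\le CB_0$.
\end{proof}

The third inequality does not involve $G$. A large party can deplete the mass directly behind it, but it cannot reach one interaction range further back. This is what drives the next proof.

\begin{Proposition}[Harnack inequality]\label{p:har}
For all $x\in\R$ and $t>0$, $\ G_x(t)\le C\,(B_x(t)+1/t)$.
\end{Proposition}
\begin{proof}
Set $\delta=\min\{1,c_0/(4C_0)\}$, $p=4C_0/c_0$, and $\ep=\frac12\delta4^{-p}$. Call $(x,t)$ \emph{steep} if $H:=G_x(t)>0$, $B_x(t)\le\ep H$, and $t\ge4/(c_0H)$. It suffices to show that there are no steep points.

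Suppose that $(x,t)$ is steep. Run time backward from $t$, and denote backward derivatives by primes. As long as $B_x\le\delta H$ and $G_x\ge H$, Lemma \ref{l:GB} gives
\[
G_x'\ge\tfrac12c_0G_x^2,\qquad B_x'\le2C_0B_xG_x\le pB_xG_x'/G_x .
\]
Thus $G_x$ increases and $B_x\le\ep H(G_x/H)^p$. By the choice of $\ep$, the bound $B_x<\delta H$ persists until $G_x=4H$. This value is reached at a time $t'\ge t-2/(c_0H)$.

On $[t',t]$ we have $B_{x+1}'\le C_0\delta HB_{x+1}$, so $B_{x+1}$ grows by a factor of at most $e^{2C_0\delta/c_0}<2$. Consequently
\[
B_{x+1}(t')\le2e^{\lambda}\ep H,\qquad H':=G_{x+1}(t')\ge4e^{-\lambda}H .
\]
Since $e^{2\lambda}<2$, we obtain $H'\ge2H$ and $B_{x+1}(t')\le\ep H'$. Moreover $t'\ge2/(c_0H)\ge4/(c_0H')$. So $(x+1,t')$ is steep, with at least twice the value of $G$. Repeating the step contradicts $G\le1$.
\end{proof}

\subsection{Hopf--Lax bounds}

We smooth the cumulative distribution by setting
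\begin{equation}\label{e:u}
u(x,t)=\int\Phi(x-y)\,\mu_t(dy),\qquad \Phi(x)=\frac\gamma2\int_{-\infty}^xe^{-\gamma|s|}ds .
\end{equation}
Then $0\le u\le1$, and
\begin{equation}\label{e:win}
\mu_t([x,x+k))\le C\,[u(x+k,t)-u(x,t)]\qquad\text{for }k\ge1 .
\end{equation}
By Lemma \ref{l:coer}, $u_t$ is comparable to $\sum_je^{-\gamma|j-x|}m_j^2$. Cauchy--Schwarz bounds this sum from below by $cu_x^2$. From above it is bounded by $(\sum_je^{-\lambda|j-x|}m_j)^2\le C(G_x+B_x)^2$. With Proposition \ref{p:har} we get
\begin{equation}\label{e:HJ}
c\,u_x^2\le u_t\le C\,(B_x+1/t)^2 .
\end{equation}
In particular, $u$ increases in both variables.

\begin{Proposition}\label{p:HL}
There is $\Lambda\ge1$ such that, for all $x,y\in\R$,
\begin{align}
u(x,t)&\ge u(y,t-\tau)-\frac{\Lambda(y-x)^2}{\tau},&&0<\tau\le t,\label{e:L}\\
u(x,t)&\le\max_{\ell\ge0}\Big[u(x+\ell,t-\tau)-\frac{\ell^2}{\Lambda\tau}\Big]+\frac{\Lambda}{\min\{\tau,t-\tau\}},&&0<\tau<t.\label{e:U}
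\end{align}
\end{Proposition}
\begin{proof}
Along a line of slope $v$, the derivative of $u$ is $u_t+vu_x\ge-v^2/(4c)$. Integration gives \eqref{e:L}.

For \eqref{e:U}, let $L\ge1$ and $\theta(s)=t+\tau-s$, and consider the Lipschitz function
\[
w(s)=\max_{\ell\ge0}\Big[u(x+\ell,s)-\frac{\ell^2}{L\theta(s)}\Big],\qquad t-\tau\le s\le t .
\]
At a maximizer $\ell$ we have $u(x+\ell+k,s)-u(x+\ell,s)\le(2\ell k+k^2)/(L\theta)$ for all $k\ge0$. By \eqref{e:win}, it follows that $B_{x+\ell}(s)\le C(\ell+1)/(L\theta)$. Then \eqref{e:HJ} gives, for almost every $s$,
\[
w'(s)=u_t(x+\ell,s)-\frac{\ell^2}{L\theta^2}\le C_1\frac{\ell^2+1}{L^2\theta^2}+\frac{C_1}{s^2}-\frac{\ell^2}{L\theta^2},
\]
where $C_1\ge1$ does not depend on $L$. Take $L=C_1$. Then $w'\le\tau^{-2}+C_1s^{-2}$. Integrating and using $u(x,t)\le w(t)$ proves \eqref{e:U}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Part (b).} Apply \eqref{e:L} with $\tau=t$ between the points $-y\sqrt t$ and $t^{1/4}$. This gives $\liminf u(-y\sqrt t,t)\ge1-\Lambda y^2$.

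Next apply \eqref{e:U} with $t-\tau=t_1$ fixed. For $0<y'<y$, the bracket tends to a nonpositive limit or stays below one tending to zero, uniformly for $\ell\le y'\sqrt t$, because $u(-(y-y')\sqrt t,t_1)\to0$. For larger $\ell$ it is at most $1-y'^2/\Lambda$. Hence
\[
\limsup_{t\to\infty}u(-y\sqrt t,t)\le\max\{0,1-y^2/\Lambda\}+\Lambda/t_1 .
\]
Let $t_1\to\infty$. The smoothing in \eqref{e:u} is negligible on the scale $\sqrt t$, so (b) follows.

\emph{Part (c).} By (b), the mass in $[-C\sqrt t,0]$ tends to one. Cauchy--Schwarz gives the lower bound.

For the upper bound, fix $t\ge1$ and set
\[
D_j=u(j,3t)-u(j,t),\qquad E_j=u(j+\sqrt{2\Lambda t},t)-u(j,t).
\]
Then $\sum_jE_j\le\sqrt{2\Lambda t}+1$. Since $u\le1$, only $\ell\le\sqrt{2\Lambda t}$ matters in \eqref{e:U} with $\tau=2t$, so $D_j\le E_j+\Lambda/t$. We have two estimates on $m_j$:
\[
\int_t^{2t}m_j^2\,ds\le CD_j,\qquad m_j(s)\le C(D_j+1/t)\quad\text{for } t\le s\le2t .
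\]
The first follows from $u_t(j,\cdot)\ge cm_j^2$. The second follows from \eqref{e:win}, since $u(j,s)\ge u(j,t)$, and $u(j+1,s)\le u(j,3t)+\Lambda/t$ by \eqref{e:L}.

By the first estimate, the indices with $E_j\ge1/t$ contribute at most $C\sqrt t$ to $\int_t^{2t}\sum_jm_j^2\,ds$. For the other indices $m_j\le C/t$, so they contribute at most $C$. Summing over dyadic intervals, and using $\sum_j m_j^2\le1$ for times below one, proves the upper bound. Finally, Lemma \ref{l:coer} with $f(x)=x$ shows that the mean opinion decreases at a rate comparable to $\sum_jm_j^2$.

\emph{Part (a).} Define
\[
\omega(d,t)=\max_x[u(x+d,t)-u(x,t)],\qquad \Gamma=16\Lambda^3,\quad\delta=\Lambda/\Gamma,\quad L=16\Lambda\sqrt\Gamma .
\]
We claim that a concentration of mass comes from a larger one at an earlier time. Precisely, if $d\ge1$, $0<H\le\omega(d,t)$, and $\tau:=\Gamma d^2/H\le t/2$, then
\begin{equation}\label{e:osc}
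\omega(Ld,t-\tau)\ge(1+\delta)H .
\end{equation}
Translate so that $u(d,t)-u(0,t)\ge H$. Let $\ell=\sigma\sqrt\Gamma d$ be a maximizer in \eqref{e:U} at the point $(d,t)$. As $\Lambda/\tau\le\delta H$, the bounds \eqref{e:U} and \eqref{e:L} give
\[
(1-\delta+\sigma^2/\Lambda)H\le u(d+\ell,t-\tau)-u(0,t)\le\Lambda(\sigma+\Gamma^{-1/2})^2H .
\]
Since $1-\delta\ge\frac12$ and $\Gamma\ge8\Lambda$, this forces $\sigma\ge(8\Lambda)^{-1/2}$. Thus $\sigma^2/(2\Lambda)\ge\delta$ and $\ell\ge d$. Because $u(0,t-\tau)\le u(0,t)$, the increment of $u(\cdot,t-\tau)$ over $[0,d+\ell]$ is at least $(1+\sigma^2/(2\Lambda))H$.

This interval has length at most $2\ell=\sigma Ld/(8\Lambda)$. If $\sigma\le8\Lambda$, then \eqref{e:osc} follows. Otherwise, cover the interval by at most $\sigma/(4\Lambda)$ intervals of length $Ld$. One of them carries an increment of at least $2\sigma H$, and \eqref{e:osc} follows again.

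Now let $H=\omega(1,t)$. If $Ht<2\Gamma$, then $H\le\min\{1,2\Gamma/t\}$, which is enough. Otherwise let $J\ge0$ be the largest integer with $2\Gamma L^{2J}\le Ht$. The first $J$ applications of \eqref{e:osc}, with $d=1,L,L^2,\dots$, use a total time of at most $\sum_{j<J}\Gamma L^{2j}/H\le t/2$, so all are admissible. They give $(1+\delta)^JH\le1$. With $a=\log(1+\delta)/(2\log L)$, this says $H\,(Ht)^a\le C$. By \eqref{e:win}, (a) holds with $\alpha=a/(1+a)$. \qed

\section{Small bias regime: the rate of mass loss}\label{s:small}

From now on we consider \eqref{e:lat}. With $W_n=P_{n-1}P_{n+1}$ and the discrete Laplacian $\Delta$, it reads
\begin{equation}\label{e:flux}
\dot P_n=-\Delta W_n+\beta(P_{n+1}^2-P_n^2)=F_{n+1}-F_n,\qquad F_n=P_n(\beta P_n+P_{n-2})-W_n .
\end{equation}
The next result shows that dissolution is exponentially slow for weak bias. The drift law \eqref{e:y} in its proof was derived for a single passage between two sites in \cite[\S3]{CBWS}.

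\begin{Theorem}\label{t:small}
Fix $0<\ep<1/10$, let $\beta$ be sufficiently small, and put $T_0=\pi/(2\beta)$. For the solution with $P_n(0)=\delta_{n0}$ there are times $0=t_0<t_1<\cdots$ such that, for $0\le j\le e^{(1-2\ep)T_0}$,
\[
t_{j+1}-t_j=(1+O(\beta^{1/4}))T_0,\qquad P_{-j}+P_{-j-1}=1-O(\beta^{1/3})\ \text{ on }[t_j,t_{j+1}].
\]
For such $j\ge4$, the mass left behind satisfies
\[
(j-3)\,e^{-(1+\ep)T_0}\le\sum_{n\ge4-j}P_n(t_j)\le2j\,e^{-(1-\ep)T_0}.
\]
\end{Theorem}
\begin{proof}
Put $\eta=\beta^{1/3}$ and $m=e^{-(1-\ep)T_0}$. In step $j$, write
\[
p_k(s)=P_{-j-k}(t_j+s),\qquad A_k=\sum_{i\ge k}p_i,\qquad \Sigma_k=\sum_{i\ge k}p_{-i}.
\]
The party then moves from $k=0$ to $k=1$. By \eqref{e:flux},
\[
\dot A_k\le p_{k-1}(\beta p_{k-1}+p_{k+1}),\qquad \dot\Sigma_k=p_{1-k}p_{-1-k}-p_{-k}(\beta p_{-k}+p_{2-k}).
\]
We show by induction on $j$ that, at $s=0$,
\begin{equation}\label{e:entry}
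\begin{gathered}
p_{-1}\le\eta,\quad p_1\le2\eta^2,\quad p_2\le\beta^{5/4},\quad A_k\le\beta^{k-1}\ (k\ge3),\\
p_{-2}\le m^{1/2},\quad p_{-k}\le2^{k-3}m\ (k\ge3),\quad \Sigma_3\le2jm .
\end{gathered}
\end{equation}
This holds for $j=0$. Assuming it for $j$, let $[0,T]$ be the largest interval in $[0,2T_0]$ on which
\begin{equation}\label{e:boot}
p_0\ge\eta,\quad A_3\le\beta^{5/4},\quad A_4\le\beta^2,\quad p_{-1}\le2\eta,\quad p_{-2}\le2m^{1/2},\quad\Sigma_3\le\beta^{10}.
\end{equation}

\emph{Ahead of the party.} From $\dot p_2\le2\beta-\eta p_2$ we get $p_2\le2\eta^2$. Hence $\dot A_3\le C\beta^{7/3}$ and $A_3\le C\beta^{4/3}$. Next, $\dot A_4\le2\beta^{13/4}$ gives $A_4\le C\beta^{9/4}$. For $k\ge5$ we have $\dot A_k\le\beta^2A_{k-1}$. Induction on $k$ yields
\[
A_k(s)\le C\beta^{1/4}e^{\beta s}\beta^{k-2}<\beta^{k-2},\qquad k\ge4 .
\]

\emph{Behind the party.} For $k\ge3$ we have $\dot p_{-k}\le3\beta^{10}p_{-k-1}$. Gronwall's lemma for $\sup_{k\ge3}2^{-k}p_{-k}$ gives $p_{-k}\le2^{k-2}m$. Thus $\dot\Sigma_3\le8m^{3/2}$, and $\Sigma_3\le(2j+1)m<\beta^{10}$. Moreover,
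\begin{equation}\label{e:two}
\dot p_{-2}\le4mp_{-1}+4m^2-p_0p_{-2},\qquad \dot p_{-1}\le3p_{-2}-p_1p_{-1}.
\end{equation}
With $X_i(s)=\int_0^sp_i$, it follows that
\begin{equation}\label{e:first}
p_{-2}(s)\le m^{1/2}e^{-X_0(s)}+CT_0m,\qquad p_{-1}(s)\le\eta e^{-X_1(s)}+CT_0m^{1/2}.
\end{equation}
So all inequalities in \eqref{e:boot} but the first remain strict on $[0,T]$.

\emph{Motion of the party.} Let $y=p_1+2p_2-p_{-1}$. Then $p_1=y+O(\eta)$, $p_0=1-y+O(\eta)$, and $y(0)=O(\eta)$. The only compromise terms in $\dot y$ are multiples of $p_{-3}p_{-1}$, $p_{-2}p_0$, $p_1p_3$, and $p_2p_4$, and all are $O(\beta^{5/4})$. Therefore
\begin{equation}\label{e:y}
\dot y=\beta\big(y^2+(1-y)^2+O(\beta^{1/4})\big).
\end{equation}
Integration shows that $T=(1+O(\beta^{1/4}))T_0$, that $p_0(T)=\eta$, and that $y=\frac12+\frac12\tan(\beta s-\frac\pi4)+O(\beta^{1/4})$. Consequently
\[
X_0(T),\,X_1(T)=(\tfrac12+o(1))T_0,\qquad\int_0^T\min\{p_0,p_1\}\,ds\ge cT_0 .
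\]
Insert \eqref{e:first} into the source terms of \eqref{e:two} and use variation of constants. Both $X_0(s)+X_1(T)-X_1(s)$ and $X_1(s)+X_0(T)-X_0(s)$ are at least $cT_0$, so
\begin{align*}
p_{-1}(T)&\le\eta e^{-X_1(T)}+CT_0m^{1/2}e^{-cT_0}+CT_0^2m\le m^{1/2},\\
p_{-2}(T)&\le m^{1/2}e^{-X_0(T)}+CT_0me^{-cT_0}+CT_0^2m^{3/2}\le m .
\end{align*}
Set $t_{j+1}=t_j+T$. After a shift of the index by one, the bounds just obtained give \eqref{e:entry} for $j+1$.

\emph{Lower bound.} For $j\ge1$, the site $1-j$ holds exactly the mass $\eta$ at time $t_j$. During the next three steps it plays the roles of $p_{-1}$, $p_{-2}$, and $p_{-3}$. Its relative loss rates are $p_1+O(\eta)$, $p_0+O(\eta)$, and $O(\eta)$. At time $t_{j+3}$ it therefore joins $\Sigma_4$ with mass at least $\eta e^{-(1+o(1))T_0}\ge2e^{-(1+\ep)T_0}$. Since $\dot\Sigma_4\ge-Cm^{3/2}$, the sum $\Sigma_4$ loses less than $e^{-(1+\ep)T_0}$ per step. This proves the lower bound.
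\end{proof}

\section{Large bias regime: the N-wave}\label{s:large}

\begin{Theorem}\label{t:large}
Let $\beta\ge2$.
\begin{enumerate}
\item[(a)] For every solution of \eqref{e:lat} of mass one, as $t\to\infty$,
\[
\sqrt t\,P_{\lfloor x\sqrt t\rfloor}(t)\longrightarrow\mathcal N(x):=\frac{|x|}{2\beta}\,\mathbf 1_{[-2\sqrt\beta,\,0]}(x)\qquad\text{in }L^1(\R)\cap L^2(\R).
\]
\item[(b)] If $m\ge0$ and $P(0)-m\in\ell^2$, then $\|P(t)-m\|_2\le2\|P(0)-m\|_2$ for all $t\ge0$, and $\|P(t)-m\|_\infty\to0$.
\end{enumerate}
\end{Theorem}

\subsection{A Lyapunov function}

Write $a_n=P_{n+1}-P_n$ and $d_n=\Delta P_n=a_n-a_{n-1}$, and define
\[
e_n=\tfrac12P_n^2+\tfrac1{12}a_n^2,\qquad\E=\sum_ne_n .
\]

\begin{Lemma}\label{l:lyap}
For $\beta\ge2$ we have $\dot e_n=J_{n+1}-J_n-D_n$, where $D_n\ge\frac16P_nd_n^2$. Here $J_n$ is a homogeneous cubic polynomial in finitely many $P_{n+k}$, equal to $\frac23\beta\rho^3$ when $P\equiv\rho$.
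\end{Lemma}
\begin{proof}
First let $P$ be finitely supported. With $z_n=P_n^2$, we have $\dot\E=\sum(P_n-\frac16d_n)\dot P_n$ and
\[
\dot P_n=\tfrac\beta2(z_{n+1}-z_{n-1})+\Delta(z-W)_n+\tfrac{\beta-2}2\Delta z_n .
\]
Also $z_n-W_n=a_{n-1}a_n-P_nd_n$ and $\Delta z_n=2P_nd_n+d_n^2+2a_{n-1}a_n$. Telescoping $P_n^3$ and $a_n^3$ gives $\sum P_nP_{n+1}a_n=-\frac13\sum a_n^3$ and $\sum a_{n-1}a_nd_n=-\frac13\sum d_n^3$. Summation by parts then yields
\begin{align*}
\sum P_n(z_{n+1}-z_{n-1})&=-\tfrac13\sum a_n^3,\\
\sum d_n(z_{n+1}-z_{n-1})&=-\sum a_{n-1}a_n(a_{n-1}+a_n)=-2\sum a_n^3+\sum(P_{n+1}-P_{n-1})d_n^2,\\
\sum P_n\Delta(z-W)_n&=-\sum d_n^2\,(P_n+\tfrac13d_n),\\
\sum d_n\Delta(z-W)_n&=\tfrac12\sum d_n^3+\tfrac12\sum(P_n+P_{n+1})(d_{n+1}-d_n)^2,\\
\sum P_n\Delta z_n&=-\sum a_n^2(P_n+P_{n+1}),\qquad \sum d_n\Delta z_n=\sum d_n^2\,(2P_n+\tfrac13d_n).
\end{align*}
In the fourth line we used $\sum a_{n-1}a_n\Delta d_n=\sum d_n^3$ and $2d_n\Delta d_n=\Delta(d^2)_n-(d_{n+1}-d_n)^2-(d_n-d_{n-1})^2$. The terms $\sum a_n^3$ cancel in $\dot\E$, and we find $\dot\E=-\sum D_n$ with
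\begin{align*}
D_n={}&d_n^2\big(\tfrac14P_{n-1}+\tfrac16P_n+\tfrac7{12}P_{n+1}\big)+\tfrac1{12}(P_n+P_{n+1})(d_{n+1}-d_n)^2\\
&+(\beta-2)\big[\tfrac12a_{n-1}^2(P_{n-1}+P_n)-\tfrac1{18}d_n^2(P_{n-1}-2P_n-2P_{n+1})\big].
\end{align*}
The bracket is nonnegative. Indeed, with $x=P_{n-1}-2P_n$ and $y=P_{n+1}$, the subtracted term is $\frac1{18}(x+y)^2(x-2y)$. If it is positive, then $x>0$, and $(x+y)^2(x-2y)\le x^3\le a_{n-1}^2P_{n-1}$.

The cubic polynomial $\dot e_n+D_n$ sums to zero for every finitely supported sequence. So the coefficients of the translates of each monomial sum to zero, and $\dot e_n+D_n=J_{n+1}-J_n$ for a cubic $J_n$. For $P_n=\rho+hn$ we have $\dot e_0+D_0=2\beta\rho^2h+O(h^2)$. This determines $J$ on constants.
\end{proof}

Summation by parts gives $\sum a_n^4=-\sum P_n(a_n^3-a_{n-1}^3)\le3\|Pd\|_2\|a\|_4^2$. Hence
\begin{equation}\label{e:GN}
\|a\|_4^4\le54\,\|P\|_\infty\sum_nD_n .
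\end{equation}

\subsection{Proof of Theorem \ref{t:large}}

\emph{Part (b).} Let $q=P-m$. By Lemma \ref{l:lyap} and \eqref{e:flux}, $\E(q)$ has derivative $-\sum D_n$. Since $\frac12\|q\|_2^2\le\E(q)\le\frac56\|q\|_2^2$, the solution is global and obeys the stated bound. By \eqref{e:GN}, the uniformly continuous function $\|a(t)\|_4^4$ is integrable, so it tends to zero. Finally, $\|q\|_\infty^3\le C\|a\|_\infty\|q\|_2^2\to0$.

\emph{Part (a), first bounds.} Since $\E$ decreases, Theorem \ref{t:main}(c) and \eqref{e:GN} give
\begin{equation}\label{e:b1}
\|P(t)\|_\infty^2\le\|P(t)\|_2^2\le Ct^{-1/2},\qquad\int_t^\infty\|a\|_4^4\,ds\le Ct^{-3/4}.
\end{equation}
Let $T_n=\sum_{k\ge n}P_k$, so that $\dot T_n=-F_n$. Consider nonnegative weights $w_n=\chi(T_n-v(s-s_0))$, where $v\ge0$ and $\chi\in C^2$ is nonincreasing. Write $\chi_n'$ for $\chi'$ at the same argument. Then $w_{n-1}-w_n=\chi_n'P_{n-1}+O(P_{n-1}^2)$, and Lemma \ref{l:lyap} gives
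\[
\frac d{ds}\sum w_ne_n\le\sum|\chi_n'|\,\big[(F_n+v)e_n-P_{n-1}J_n\big]+C\|\chi''\|_\infty\|P\|_5^5 .
\]
Replace each $P_{n+k}$ in the bracket by $P_n$. Every error term contains a factor $a_{n+k}$, so H\"older's inequality yields
\begin{equation}\label{e:wt}
\frac d{ds}\sum w_ne_n\le\sum|\chi_n'|\Big(\frac v2P_n^2-\frac\beta6P_n^4\Big)+C\|\chi'\|_\infty\big(v\|P\|_{4/3}+\|P\|_4^3\big)\|a\|_4+C\|\chi''\|_\infty\|P\|_5^5 .
\end{equation}
Take first $v=0$ and $w_n=1-T_n$. Young's inequality and \eqref{e:b1} give
\begin{equation}\label{e:b2}
\int_t^\infty\|P\|_4^4\,ds\le Ct^{-1/2}.
\end{equation}

\emph{The sharp $\ell^2$ bound.} Fix $\ep\in(0,1)$ and choose $\chi$ with $\chi=1$ on $(-\infty,-\ep]$ and $\chi=0$ on $[0,\infty)$. Let $s_0=\ep t$ and $v=(1+\ep)/((1-\ep)t)$. Then $w\equiv0$ at time $s_0$ and $w\equiv1$ at time $t$.

By \eqref{e:b1}, \eqref{e:b2}, and $\|P\|_{4/3}\le\|P\|_2^{1/2}$, the last two terms of \eqref{e:wt} have integral $O(t^{-9/16})$ over $[s_0,t]$. In the first term, use
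\[
\tfrac v2P_n-\tfrac\beta6P_n^3\le\tfrac13v^{3/2}\beta^{-1/2},\qquad \sum|\chi_n'|P_n\le1+o(1).
\]
The second bound holds because the sum is a Riemann sum for $|\chi'|$. Thus $\E(t)\le\frac13\beta^{-1/2}v^{3/2}t+o(t^{-1/2})$. Letting $\ep\to0$, we obtain
\begin{equation}\label{e:sharp}
\limsup_{t\to\infty}\sqrt t\,\|P(t)\|_2^2\le\tfrac23\beta^{-1/2}=\|\mathcal N\|_{L^2}^2 .
\end{equation}

\emph{Identification of the limit.} Define $u$ by \eqref{e:u}, now in lattice units and with any small $\gamma$. By \eqref{e:flux},
\[
u_t=\beta\sum[\Phi(x-n+1)-\Phi(x-n)]P_n^2-\sum\Delta\Phi(x-n)W_n .
\]
Hence $\int u_t\,dx=\beta\|P\|_2^2$ and, by Cauchy--Schwarz, $u_t\ge(\beta-C\gamma)u_x^2$. So \eqref{e:L} holds with $\Lambda$ replaced by $1/(4(\beta-C\gamma))$. Repeating the proof of Theorem \ref{t:main}(b) and letting $\gamma\to0$ shows that the mass in $[-y\sqrt t,\infty)$ has upper limit at most $y^2/(4\beta)$.

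Fix $\gamma$ again, and set
\[
h_t(x)=u(x\sqrt t,t)-u(x\sqrt t,0)\ge0,\qquad h(x)=\mathbf 1_{x<0}\int_{-\infty}^x\mathcal N .
\]
We have just shown that $\liminf h_t\ge h$ almost everywhere. On the other hand, \eqref{e:sharp} gives
\[
\int h_t\,dx=\frac\beta{\sqrt t}\int_0^t\|P\|_2^2\,ds\le\tfrac43\sqrt\beta+o(1)=\int h\,dx+o(1).
\]
Therefore $h_t\to h$ in $L^1$, and the rescaled solution converges to $\mathcal N$ in distributions. By \eqref{e:sharp}, the convergence is strong in $L^2$. It is then strong in $L^1$, because all the functions are probability densities. \qed

\section{Stability without bias}\label{s:zero}

Let $\beta=0$, and put $I_n(t)=\int_0^tW_n\,ds$. Then
\begin{equation}\label{e:I}
P(t)=P(0)-\Delta I(t)\ge0 .
\end{equation}
Bounded data have global solutions. Indeed, scale so that $P(0)\le1$, and let $\bar I=\sup_nI_n$. From $\Delta I\le1$ and $0\le I\le\bar I$ we get $|I_{n+1}-I_n|\le\sqrt{2\bar I}$. Hence $P\le1+2\sqrt{2\bar I}$ and $\bar I(t)\le\int_0^t(2+16\bar I)\,ds$. This bounds $P$ on finite time intervals, uniformly in the data. Gronwall's lemma in the norm $\sup_n2^{-|n|}|P_n|$ then shows that $P_n(t)$ depends continuously on uniformly bounded data in the product topology.

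Let $P^*$ be a party of mass one. After a translation and a reflection, it is supported in $\{0,1\}$ and $P_0^*\ge\frac12$.

\begin{Theorem}\label{t:zero}
Let $\beta=0$.
\begin{enumerate}
\item[(a)] For every $\ep>0$ there is a solution with $\|P(0)-P^*\|_\infty\le\ep$ and $\sup_{t\ge0}\|P(t)\|_\infty=\infty$.
\item[(b)] If $\ep$ is small and $\|P(0)-P^*\|_\infty\le\ep$, then $|P_n(t)-P_n^*|\le C\ep(1+n^2)$ for all $n$ and all $t\ge0$.
\end{enumerate}
\end{Theorem}

For (a), we show that suitable solutions follow the backward porous medium equation for times of order $N^2$, although instabilities grow at rates of order one. We use an indefinite quadratic form, as in the theory of exponential dichotomies \cite{Co}.

\begin{Lemma}\label{l:sh}
Let $\rho>0$ be a smooth solution of $\rho_s=-(\rho^2)_{xx}$ on $\R/\Z\times[0,S]$. For large odd $N$, there is an $N$-periodic solution of \eqref{e:lat} with $|P_n(t)-\rho(n/N,t/N^2)|\le CN^{-2}$ for $0\le t\le SN^2$.
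\end{Lemma}
\begin{proof}
Let $h=1/N$. For smooth $g$, the second difference with step $h$ of $g(x-h)g(x+h)$ is $h^2(g^2)_{xx}+h^4\mathcal R(g)+O(h^6)$, where $\mathcal R$ is a quadratic differential expression. Solve
\[
\partial_s\rho_1=-2(\rho\rho_1)_{xx}-\mathcal R(\rho),\qquad\rho_1(\cdot,S)=0,
\]
which is parabolic in reversed time. Then $V_n(t)=(\rho+h^2\rho_1)(nh,h^2t)$ solves \eqref{e:lat} up to a residual $\xi_n=O(h^6)$.

Write $P=V(1+\varphi)$, $Z_n=V_{n-1}V_{n+1}$, and $\psi_n=\varphi_{n-1}+\varphi_{n+1}$. The equation becomes
\begin{equation}\label{e:lin}
\dot\varphi=-V^{-1}\Delta(Z\psi)-(\dot V/V)\varphi+f,
\end{equation}
with $f_n=-V_n^{-1}[\xi_n+\Delta(Z_n\varphi_{n-1}\varphi_{n+1})]$.

We first treat $f$ as given, and work in $\ell^2(\Z/N\Z)$. Let $E=\frac12\langle\psi,\varphi\rangle$, and let $\nabla$ be the forward difference. We have $\dot V=O(h^2)$ and $\nabla V,\nabla Z=O(h)$. Summation by parts and Young's inequality give constants $c,C_1>0$ with
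\[
\dot E\ge c\|\nabla\psi\|^2-C_1h^2\|\psi\|^2-\tfrac c2h^2\|\varphi\|^2-2\|\varphi\|\|f\| .
\]
On the $k$th Fourier mode, $\psi=\kappa\varphi$ with $\kappa=2\cos(2\pi k/N)$. Because $N$ is odd, $|\kappa|\ge2h$. Let $\Theta=4C_1+c$. The quadratic form in the resulting lower bound for $\dot E+2\Theta h^2E$ has symbol
\[
c(2-\kappa)\kappa^2+\Theta h^2\kappa-C_1h^2\kappa^2-\tfrac c2h^2 .
\]
For $\kappa\ge1$, this is at least $\frac c2h^2$ by the choice of $\Theta$. For $\kappa<1$ and small $h$, it is at least $\frac c2\kappa^2-\frac c2h^2\ge\frac c2h^2$. Hence
\[
\dot E+2\Theta h^2E\ge\tfrac c2h^2\|\varphi\|^2-2\|\varphi\|\|f\| .
\]

Require that the modes with $\kappa<0$ vanish at $t=0$, and that those with $\kappa>0$ vanish at $t=SN^2$. Then $E(0)\ge0\ge E(SN^2)$. Multiply the last inequality by $e^{2\Theta h^2t}\in[1,e^{2\Theta S}]$ and integrate. Using \eqref{e:lin} to bound $\dot\varphi$, we get
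\[
\|\varphi\|_{H^1}\le Ch^{-2}\|f\|_{L^2},
\]
in norms of $\ell^2$-valued functions on $[0,SN^2]$. There are exactly $N$ boundary conditions, so this estimate implies that the linear problem is uniquely solvable.

Now $\|\xi\|_{L^2}\le Ch^{9/2}$, and $H^1$ embeds in $L^\infty$ uniformly in $N$. On a ball of radius $Ch^{5/2}$ in $H^1$, the nonlinear problem is therefore a contraction, with constant $O(h^{1/2})$. Its fixed point gives the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
(a) Given $H\ge1$, solve $\rho_s=(\rho^2)_{xx}$ on $\R/\Z$ with smooth positive data of mean $\frac14$ and maximum above $H+2$. The equation is uniformly parabolic, so the solution is smooth and converges uniformly to $\frac14$. Reverse time and apply Lemma \ref{l:sh}. This gives a periodic solution with $P(0)\le1$ that later exceeds $H+1$. Truncating its data to a long interval gives finitely supported data, bounded by one, whose solution exceeds $H$.

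Such a solution stays in the interval spanned by its initial support. Solutions in intervals at distance at least three do not interact. Place one such datum for each $H=1,2,\dots$ in well separated intervals to the right of $P^*$, and multiply these data by $\ep$. By scaling, the $H$th block later exceeds $\ep H$.

(b) By \eqref{e:I}, $I_{n-1}+I_{n+1}\le\ep+2I_n$ for $n\notin\{0,1\}$. Using $n=2,3$, we get
\[
I_2,\,I_4\le\ep+2I_3,\qquad I_1\le3\ep+4I_3,\qquad P_4\le\ep+2I_4\le3\ep+4I_3 .
\]
As long as $P_0\ge\frac14$ and $P_{\pm4}\le\frac1{32}$, we have $\dot I_3=P_2P_4\le\frac18P_0P_2=\frac18\dot I_1$. Hence $I_1\le6\ep$, $I_3\le\ep$, $I_2\le3\ep$, and $P_4\le7\ep$. The same bounds hold for negative indices. They give $P_0\ge\frac12-13\ep$, so for small $\ep$ they persist for all time.

Finally, $I_0\le\ep+2I_{-1}$, and $\Delta I_n\le\ep$ for $|n|\ge2$. Thus $I_n\le C\ep(1+n^2)$, and \eqref{e:I} gives the claim.
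\end{proof}

\section{Discussion}\label{s:disc}

In a population of finite mass, drift by self-incitement is always paid for by a trail, and every party eventually dissolves. For weak bias the trail is exponentially thin, so the party appears permanent on any moderate time scale. The threshold $\beta=2$ governs the stability of uniform states, but it has no effect on the order of magnitude of the drift and spreading.

Neither hypothesis of Theorem \ref{t:main} can simply be dropped. The variants in \cite[\S6.1]{CBWS} have no drift between agents of equal opinion, and they possess stationary parties. If the bounded jump rates are replaced by a velocity proportional to the local mass, then a point mass translates forever.

The exponent $\alpha$ in our proof is small. We do not know whether the largest cluster always decays like $t^{-1/2}$. For $0<\beta<2$ we also do not identify a limiting profile. One might expect an N-wave whose coefficient is the averaged flux of the trains of parties that keep forming inside it. Finally, the existence of traveling parties on a positive background throughout $0<\beta<2$, observed numerically in \cite{CBWS}, is not proved here.

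\begin{thebibliography}{99}
\bibitem{BK} E. Ben-Naim and P. L. Krapivsky, Discrete analogue of the Burgers equation, \emph{J. Phys. A} 45 (2012), 455003.
\bibitem{BKR} E. Ben-Naim, P. L. Krapivsky, and S. Redner, Bifurcations and patterns in compromise processes, \emph{Physica D} 183 (2003), 190--204.
\bibitem{BS} E. Ben-Naim and A. Scheel, Pattern selection and super-patterns in the bounded confidence model, \emph{EPL} 112 (2015), 18002.
\bibitem{CBWS} O. Cannon, T. Bondurant, M. Whyte, and A. Scheel, Shifting consensus in a biased compromise model, arXiv:2302.04214.
\bibitem{Ca} P. Cardaliaguet, A note on the regularity of solutions of Hamilton--Jacobi equations with superlinear growth in the gradient variable, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 367--376.
\bibitem{CS} P. Cardaliaguet and L. Silvestre, H\"older continuity to Hamilton--Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side, \emph{Comm. Partial Differential Equations} 37 (2012), 1668--1688.
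\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{DNAW} G. Deffuant, D. Neau, F. Amblard, and G. Weisbuch, Mixing beliefs among interacting agents, \emph{Adv. Complex Syst.} 3 (2000), 87--98.
\bibitem{DOW} C. De Lellis, F. Otto, and M. Westdickenberg, Minimal entropy conditions for Burgers equation, \emph{Quart. Appl. Math.} 62 (2004), 687--700.
\bibitem{GJO} M. Goldman, M. Josien, and F. Otto, New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations, \emph{Comm. Partial Differential Equations} 40 (2015), 2237--2265.
\bibitem{GGL} J. G\'omez-Serrano, C. Graham, and J.-Y. Le Boudec, The bounded confidence model of opinion dynamics, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1150007.
\bibitem{HK} R. Hegselmann and U. Krause, Opinion dynamics and bounded confidence: models, analysis and simulation, \emph{J. Artif. Soc. Soc. Simul.} 5(3) (2002).
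\bibitem{HNV} M. Herrmann, B. Niethammer, and J. J. L. Vel\'azquez, Instabilities and oscillations in coagulation equations with kernels of homogeneity one, \emph{Quart. Appl. Math.} 75 (2017), 105--130.
\bibitem{ZP} O. Zheng and M. A. Porter, Drift behavior in a bounded-confidence opinion model with media influence, arXiv:2606.28318.
\end{thebibliography}
\end{document}
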